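# Bisimilarity is not Borel: a proof by finite sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sánchez Terraf proved that bisimilarity of countable transition systems is $\mathbf\Sigma^1_1$-complete, and deduced that no countable logic with Borel semantics characterizes it. We give a short proof based on one observation. In any directed graph, let a finite set $X$ of vertices move to a finite set $Y$ when every element of $X$ has a successor in $Y$. Then $\{v\}$ is bisimilar to $\varnothing$ if and only if an infinite path starts at $v$. The proof uses no linear orders, ordinals or modal formulas.

## 1. Introduction

### The theorem

A *labelled transition system* is a set of states with a binary relation $\xrightarrow{a}$ for each $a$ in a nonempty countable set $L$. With one label it is just a directed graph. A *bisimulation* between two systems is a relation $R$ such that, whenever $p\mathrel R q$, every move $p\xrightarrow{a}p'$ is matched by a move $q\xrightarrow{a}q'$ with $p'\mathrel R q'$, and vice versa. Two states are *bisimilar*, written $p\sim q$, if some bisimulation relates them. This is an equivalence relation.

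Let $\mathbb N^*$ be the set of finite sequences of natural numbers, and let $\epsilon$ be the empty sequence. A *tree* is a subset $T\subseteq\mathbb N^*$ closed under prefixes. It is *ill-founded* if it has an infinite branch. Write $s\to_T t$ if $t\in T$ and $t=s^\frown n$ for some $n$.

We consider bisimilarity on three Polish spaces.

- The space $\mathrm{LTS}_L=\mathbb N\times(2^{\mathbb N\times\mathbb N})^L$ consists of the systems on $\mathbb N$ with an initial state. We compare initial states.
- The space $\mathrm{Tr}\subseteq 2^{\mathbb N^*}$ consists of all trees. We regard $T$ as the graph $(\mathbb N^*,\to_T)$ with initial state $\epsilon$.
- The space $F=\mathrm{Tr}\times\mathbb N^*$, with $\mathbb N^*$ discrete, is the state space of the process $\mathbf F$ of [9]. Its moves are $(T,s)\to(T,t)$ for $s\to_T t$.

A subset of a Polish space is *analytic*, or $\mathbf\Sigma^1_1$, if it is empty or a continuous image of $\mathbb N^{\mathbb N}$. It is *$\mathbf\Sigma^1_1$-hard* if every analytic subset of a zero-dimensional Polish space is a continuous preimage of it. It is *$\mathbf\Sigma^1_1$-complete* if it is both analytic and hard.

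**Theorem 1** (Sánchez Terraf [9]).

(a) *On each of $\mathrm{LTS}_L$, $\mathrm{Tr}$ and $F$, bisimilarity is a $\mathbf\Sigma^1_1$-complete set of pairs. In particular, it is not Borel.*

(b) *No countable logic whose formulas define Borel subsets of $F$ characterizes bisimilarity on $\mathbf F$. That is, there are no Borel sets $Q_n\subseteq F$ such that*
$$p\sim q\iff \forall n\ (p\in Q_n\Leftrightarrow q\in Q_n).$$

### Earlier work

The simplest proof of the full theorem known to me is the original one [9]. It starts from the Lusin–Sierpiński theorem that the non-wellorders are $\mathbf\Sigma^1_1$-complete, which is obtained from ill-founded trees through the Kleene–Brouwer ordering. Following an idea of Dougherty, it sends a linear order $R$ to the trees of decreasing sequences of $R$ and of $R+R$. There are then two cases.

- If $R$ is a wellorder, the trees are distinguished by a transfinite sequence of infinitary modal formulas.
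- Otherwise, $R$ is split into its maximal well-ordered initial segment and a remainder. The trees are shown to be bisimilar using a "disrupt" operator on processes, a lemma relating it to ordered sums, and an isomorphism lemma for orders with no first element.

Moroni and Sánchez Terraf [8] recently reduced eventual equality of binary sequences to bisimilarity of well-founded trees of rank at most $\omega+2$. This gives (b) for a much smaller class of trees. It does not give (a), since they also show that bisimilarity on that class is Borel.

In the effective setting, Srba [10] and Jančar and Srba [6] proved $\Sigma^1_1$-completeness of bisimilarity problems for finitely presented systems, using the game technique called Defender's forcing.

### What is new

The contribution is Lemma 2 and the resulting reduction, which goes directly from ill-founded trees to bisimilarity. This one lemma replaces both the passage to linear orders and all the constructions in the two cases above. The routine upper bound and the deduction of (b) from (a) follow [9].

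Sections 2 and 3 contain the whole proof of Theorem 1. They use no result of [9], and only the following textbook facts [7, §§7, 14]:

- Every zero-dimensional Polish space embeds in $\mathbb N^{\mathbb N}$.
- Projections of Borel sets are analytic.
- Some analytic subset of $\mathbb N^{\mathbb N}$ is not Borel.

Section 4 is not needed for Theorem 1. It recovers the supplementary statements of [9] about $\mathbf F$ and records a by-product of the reduction.

## 2. The lemma

Let $(V,\to)$ be a directed graph. Make the finite subsets of $V$ into a directed graph by setting
$$X\rightsquigarrow Y\quad\iff\quad\text{for every }x\in X\text{ there is }y\in Y\text{ with }x\to y .$$
This is the familiar lower, or Hoare, lifting of a relation to sets. As in the classical product of trees, all elements of $X$ must advance at once. What matters here is that $Y$ may also contain arbitrary extra vertices.

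**Lemma 2.** *For $v\in V$, we have $\{v\}\sim\varnothing$ if and only if there is an infinite path $v=v_0\to v_1\to\cdots$ (with repetitions allowed).*

*Proof.* Suppose $\{v\}\sim\varnothing$. Matching the move $\varnothing\rightsquigarrow\varnothing$ again and again gives $\{v\}=X_0\rightsquigarrow X_1\rightsquigarrow\cdots$. Put $v_0=v$, and recursively choose a successor $v_{n+1}\in X_{n+1}$ of $v_n\in X_n$.

Conversely, let $B$ be the set of vertices on an infinite path from $v$. For each $b\in B$ fix a successor $b^+\in B$. Define
$$X\equiv Y\iff X\setminus B=Y\setminus B .$$
This relation is symmetric, and $\{v\}\equiv\varnothing$. To see that it is a bisimulation, let $X\equiv Y$ and $X\rightsquigarrow X'$, and put
$$Y'=X'\cup\{b^+ : b\in Y\cap B\}.$$
Then $Y'$ is finite and $X'\equiv Y'$. Every $b\in Y\cap B$ has the successor $b^+\in Y'$. Every element of $Y\setminus B$ lies in $X$, so it has a successor in $X'\subseteq Y'$. Hence $Y\rightsquigarrow Y'$. ∎

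## 3. Proof of Theorem 1

**Ill-founded trees.** The set of ill-founded trees is $\mathbf\Sigma^1_1$-hard [7, 27.1]. We recall the standard proof.

Let $Z\subseteq\mathbb N^{\mathbb N}$ be Polish and let $A\subseteq Z$ be analytic. If $A$ is empty, use a constant map. Otherwise write $A=f[\mathbb N^{\mathbb N}]$ with $f$ continuous, and for $x\in Z$ define the tree
$$T_x=\{\,y|n : y\in\mathbb N^{\mathbb N},\ n\in\mathbb N,\ f(y)|n=x|n\,\},$$
where $y|n$ is the prefix of $y$ of length $n$. Whether a sequence of length $n$ lies in $T_x$ depends only on $x|n$, so $x\mapsto T_x$ is continuous.

If $x=f(y)$, then $y$ is a branch of $T_x$. Conversely, if $y$ is a branch, choose $y_n$ with $y_n|n=y|n$ and $f(y_n)|n=x|n$. Then $f(y)=\lim f(y_n)=x$. So $x\in A$ exactly when $T_x$ is ill-founded.

**Hardness.** List the finite subsets of $\mathbb N^*$ without repetition as $D_0,D_1,D_2,\dots$, with $D_0=\varnothing$ and $D_1=\{\epsilon\}$. Given a tree $T$, form $\rightsquigarrow$ from the graph $(\mathbb N^*,\to_T)$, and write $m\mathrel{E_T}n$ for $D_m\rightsquigarrow D_n$. For $i=0,1$, let
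$$U_i(T)=\{(n_1,\dots,n_k) : k\ge0,\ \ i\mathrel{E_T}n_1\mathrel{E_T}\cdots\mathrel{E_T}n_k\}$$
be the tree of $E_T$-paths from $i$. Relating each path to its endpoint, and $\epsilon$ to $i$, gives a bisimulation between $U_i(T)$ and $(\mathbb N,E_T)$. By Lemma 2,
$$T\text{ is ill-founded}\iff 0\sim1\text{ in }(\mathbb N,E_T)\iff U_0(T)\sim U_1(T).$$

Whether $m\mathrel{E_T}n$ holds depends only on $T\cap D_n$, and $D_n$ is finite. So $T\mapsto E_T$ and $T\mapsto U_i(T)$ are continuous. This proves hardness on $\mathrm{LTS}_L$ (use one label) and on $\mathrm{Tr}$. The map $T\mapsto\big((U_0(T),\epsilon),(U_1(T),\epsilon)\big)$ proves it on $F$.

A $\mathbf\Sigma^1_1$-hard set is not Borel, since it has a non-Borel continuous preimage.

**Analyticity.** In each of the three spaces, a point $p$ describes a system on a fixed countable set $V$, with an initial state $r_p$. For $p=(T,s)\in F$ this is $(\mathbb N^*,\to_T)$ with initial state $s$, because moves of $\mathbf F$ never change $T$. The conditions "$r_p=u$" and "$u\xrightarrow{a}u'$ in $p$" are clopen in $p$.

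Consider the triples $(p,q,R)$ such that $R\in2^{V\times V}$ is a bisimulation between the systems $p$ and $q$ containing $(r_p,r_q)$. This set is defined from clopen conditions by quantifiers over the countable sets $V$ and $L$, so it is Borel. Its projection is $\sim$, which is therefore analytic. This proves (a).

**Logics.** Sets $Q_n$ as in (b) would give
$${\sim}=\bigcap_n\big(Q_n^2\cup(F\setminus Q_n)^2\big).$$
The right side is Borel, contradicting (a). ∎

## 4. Complements

### The process F as a Markov process

In [9], Theorem 1 is applied to nondeterministic labelled Markov processes, for which there are three further notions of bisimilarity [2]. We check that $\mathbf F$ is such a process and that on it all three notions equal $\sim$.

For $Q\subseteq F$, let $\Diamond Q$ be the set of states with a successor in $Q$. The maps $g_n(T,s)=(T,s^\frown n)$ are continuous, and
$$\Diamond Q=\bigcup_n\big(\{(T,s):s^\frown n\in T\}\cap g_n^{-1}[Q]\big).$$
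Thus $\Diamond$ preserves Borel sets. Successor sets are countable, hence Borel. These two properties say that $\mathbf F$ is a *measurable labelled transition system*.

Replacing each successor $q$ by the point mass $\delta_q$ makes $\mathbf F$ a nondeterministic labelled Markov process. Indeed, countable sets of probability measures on $F$ are measurable. Moreover, the states with a move into a measurable set $\xi$ of measures form the Borel set $\Diamond\{q:\delta_q\in\xi\}$.

Call a $\sigma$-algebra $\Lambda$ of Borel subsets of $F$ *stable* if it is closed under $\Diamond$. Write $p\approx_\Lambda q$ if $p$ and $q$ belong to the same members of $\Lambda$. For a symmetric relation $R$, let $\mathcal B_R$ be the $\sigma$-algebra of $R$-invariant Borel sets. For point masses, the notions of [2] read as follows.

- A symmetric $R$ is a *traditional bisimulation* if $p\mathrel R q$ and $p\to p'$ imply $q\to q'$ for some $q'\approx_{\mathcal B_R}p'$.
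- A symmetric $R$ is a *state bisimulation* if $\mathcal B_R$ is stable.
- An *event bisimulation* is a relation $\approx_\Lambda$ with $\Lambda$ stable.

Each kind of bisimilarity is the union of the bisimulations of that kind.

**Proposition 3** ([9]). *On $\mathbf F$, traditional, state and event bisimilarity all equal $\sim$. Hence the assertions of Theorem 1 about $\mathbf F$ hold for each of them.*

*Proof.* Every symmetric $R$ is contained in $\approx_{\mathcal B_R}$. It follows that $\sim$ is a traditional bisimulation, and that every state bisimulation is contained in an event bisimulation. If $R$ is traditional and $Q\in\mathcal B_R$, then $p\mathrel Rq$ and $p\in\Diamond Q$ imply $q\in\Diamond Q$. So $R$ is a state bisimulation.

It remains to show that $\approx_\Lambda$ is an ordinary bisimulation when $\Lambda$ is stable. This is the Hennessy–Milner argument [5]. Suppose $p\approx_\Lambda q$ and $p\to p'$, but no successor $q'$ of $q$ satisfies $q'\approx_\Lambda p'$. For each of these countably many $q'$, choose a member of $\Lambda$ containing $p'$ but not $q'$. Let $Q$ be their intersection, with $Q=F$ if $q$ has no successors. Then $\Diamond Q\in\Lambda$ contains $p$ but not $q$, a contradiction. ∎

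### The classes are Borel

The next statement is proved in [9] using $\omega$-expansions and Scott's theorem on isomorphism classes. A direct argument, modelled on the Jankov–Fine formulas [1, §3.4], avoids both.

**Proposition 4** ([9]). *Every bisimilarity class of $\mathbf F$ is Borel.*

*Proof.* Let $\Lambda=\mathcal B_\sim$. By the preceding proof, $\Lambda$ is stable and separates non-bisimilar states. Put $\Box Q=F\setminus\Diamond(F\setminus Q)$.

Fix $p\in F$, and let $C$ be the countable set of states reachable from $p$, including $p$. For each $c\in C$, take a countable intersection to obtain $Q_c\in\Lambda$ that contains $c$ and contains no $d\in C$ with $d\not\sim c$. Define members of $\Lambda$ by
$$G_c=\Big(\bigcap_{c\to d}\Diamond Q_d\Big)\cap\Box\Big(\bigcup_{c\to d}Q_d\Big),\qquad H=\bigcap_{n\ge0}\Box^n\bigcap_{c\in C}\big((F\setminus Q_c)\cup G_c\big).$$
We have $c\in G_c$, so $C\cap Q_c\subseteq G_c$ by invariance. Since $C$ is closed under moves, $C\subseteq H$.

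The set $H$ is closed under moves, and $Q_c\cap H\subseteq G_c$. By the definition of $G_c$, it follows that $\{(c,q):c\in C,\ q\in Q_c\cap H\}$ is a bisimulation. So $Q_p\cap H$ is an invariant Borel set that contains $p$ and consists of states bisimilar to $p$. It is therefore the class of $p$. ∎

### A by-product

**Proposition 5.** *If $T$ is ill-founded, then $U_0(T)$ and $U_1(T)$ are isomorphic rooted trees. Otherwise $U_0(T)$ is ill-founded and $U_1(T)$ is not. Hence every relation on $\mathrm{Tr}$ that contains isomorphism, and never relates an ill-founded tree to a well-founded one, is $\mathbf\Sigma^1_1$-hard.*

*Proof.* The loop $\varnothing\rightsquigarrow\varnothing$ always gives a branch of $U_0(T)$. A branch of $U_1(T)$ gives a branch of $T$, as in Lemma 2. This settles the case where $T$ is well-founded.

Now let $B$ be the infinite set of nodes on a branch of $T$, and define $\equiv$ as in Lemma 2. If $X\equiv Y$, then $X$ and $Y$ have successors in the same $\equiv$-classes. Each has a countable infinity of successors in every such class, since a successor can be enlarged by any element of $B$. So there is a class-preserving bijection between their successors. Applying these bijections level by level, starting from $\varnothing\equiv\{\epsilon\}$, gives an isomorphism from $U_0(T)$ to $U_1(T)$.

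The last assertion follows by using the reduction $T\mapsto(U_0(T),U_1(T))$. ∎

The same reduction therefore handles the simulation preorder, simulation equivalence and tree isomorphism. The result for isomorphism goes back to Friedman and Stanley [4]. Trees with a similar homogeneity, defined through ordinal ranks, are used in computable structure theory [3].
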